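\documentclass[12pt]{article}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\var}{\mathbf{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\inp}[1]{\langle #1\rangle}

\begin{document}

\title{The chromatic number of random lifts\\ without small subgraph conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nir and P\'erez-Gim\'enez showed that the chromatic number of a random $n$-lift of
$K_{d+1}$ asymptotically almost surely takes one of two explicit values, and they
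determined it for about half of all $d$. We give a short, elementary proof of their
lower and upper bounds, the latter for every regular loopless base multigraph. Moments
are estimated only up to polynomial factors. In place of small subgraph conditioning, we
use a switching to show that a small power of a weighted number of colourings is
concentrated.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a loopless multigraph. An {\em $n$-lift} of $G$ consists of a set $F_v$
of $n$ vertices for each $v\in V$, called the {\em fiber} of $v$, and a perfect matching
between $F_v$ and $F_{v'}$ for each edge $e=vv'$. Two vertices joined by this matching
are {\em $e$-partners}. Choosing the matchings uniformly and independently gives the
random lift $L_n(G)$ of Amit and Linial~\cite{AL02}.

Amit, Linial and Matou\v sek~\cite{ALM02} found that $\chi(L_n(K_{d+1}))$ is
a.a.s.\footnote{Asymptotically almost surely, that is, with probability tending to $1$ as
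$n\to\infty$.}\ of order $d/\log d$, and asked whether the chromatic number of a random
lift is concentrated on one value. For the binomial random graph of constant average
degree, Achlioptas and Naor~\cite{AN05} narrowed the chromatic number down to two values
by the second moment method. Achlioptas and Moore~\cite{AM04} adapted the method to random
regular graphs, spending an extra colour to pass from positive probability to high
probability. Kemkes, P\'erez-Gim\'enez and Wormald~\cite{KPW10} saved that colour by
small subgraph conditioning, which is also used in the sharper results of~\cite{CEH16}.
Following the same route, Nir and P\'erez-Gim\'enez~\cite{NP21} obtained the two theorems
below. Put
\[
u_k=\frac{2\log k}{\log k-\log(k-1)}
\qquad\text{and}\qquad
\ell_k=\frac{2(k-1)^3}{k(k-2)}\log(k-1).
\]

\begin{theorem}[\cite{NP21}]\label{thm:lower}
If $k\ge2$ and $d\ge u_k$, then a.a.s.\ $L_n(K_{d+1})$ has no proper $k$-colouring.
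\end{theorem}

\begin{theorem}[\cite{NP21}]\label{thm:upper}
If $k\ge3$ and $G$ is a fixed $d$-regular loopless multigraph with $d<\ell_k$, then
a.a.s.\ $L_n(G)$ has a proper $k$-colouring.
\end{theorem}

Since $u_k<(2k-1)\log k<2k\log k<\ell_{k+1}$ for $k\ge 2$, these bounds leave at most two
possibilities.

\begin{corollary}[\cite{NP21}]
Let $k\ge3$.
\begin{enumerate}[(i)]
\item For $u_{k-1}\le d<\ell_k$, the chromatic number of $L_n(K_{d+1})$ is a.a.s.\ $k$.
\item For $\ell_k\le d<u_k$, it is a.a.s.\ $k$ or $k+1$.
\end{enumerate}
\end{corollary}

\paragraph{Our contribution.}
We give new proofs of both theorems. Small subgraph conditioning needs the moments up to
a factor $1+o(1)$. In~\cite{NP21} this calls for Laplace summation over lattices, a
saddle-point integral, several determinants, joint moments with cycle counts, and a
separate treatment of $n$ not divisible by $k$. Our argument tolerates polynomial errors
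and needs none of these steps. Nor does it need the extension of the Achlioptas--Naor
inequality to rectangular matrices, on which the original proof of
Theorem~\ref{thm:lower} rests. We quote only textbook results: entropy bounds for
multinomial coefficients, the inequalities of Pinsker, Hoeffding and Paley--Zygmund, and,
for $k=3$, Brooks' theorem.

\paragraph{Outline of the argument.}
Theorem~\ref{thm:lower} follows from a first moment bound, in which the optimization
amounts to completing a square.

For Theorem~\ref{thm:upper}, let $Y$ be a weighted number of proper colourings. Crude
moment bounds show that $Y>0$ with probability $n^{-O(1)}$, and that almost all of
$\ex Y^2$ comes from pairs of colourings that look independent. We then apply the second
moment method to $Y^t$, where $t=n^{-1/6}$. The variance of $Y^t$ is controlled by the
effect of exchanging the ends of two edges. The small exponent damps moderate changes in
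$Y$, so the main task is to show that an exchange destroys nearly all colourings only
with probability $o(1/n)$. To do so, we write the exchange as two switchings, in each of
which a few vertices of one fiber receive their $d$ neighbours from $d$ different
sources. These vertices can be recoloured unless three of the sources are exceptional,
and three exceptions have probability $o(1/n)$.

The closest precedent that we know is the work of Ding, Sly and Sun~\cite{DSS16a,DSS16b}.
They pass from positive to high probability on random regular structures by bounding the
variance of a truncated logarithm of the number of solutions along an edge-exposure
martingale. They start from moment estimates that are sharp up to constants, and use
Fourier analysis. The small power and the switching let us do without both. Variance
bounds in which a new constraint is fatal only when several of its variables are frozen
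also appear in recent work on satisfiability thresholds~\cite{OAI26,Zak26}. Weighting
solutions to suppress unbalanced ones is an idea of Achlioptas and Peres~\cite{AP04}.

\paragraph{Notation:}
Throughout, $G$ is $d$-regular with $d\ge1$, $L=L_n(G)$, $n$ is large, and constants may
depend on $G$ and $k$. We write $f\lesssim g$ if $f\le n^Cg$ for some constant $C$, and
we set
\[
B=k^{|V|}(1-1/k)^{|E|}.
\]
The {\em profile} of a sequence of $n$ elements of a finite set $S$ is its empirical
distribution, and $H$ denotes entropy. There are at most $(n+1)^{|S|}$ profiles, and
\begin{equation}\label{eq:types}
(n+1)^{-|S|}e^{nH(a)}\le\#\{\text{sequences with profile }a\}\le e^{nH(a)}
\end{equation}
for each of them~\cite[Section~11.1]{CT06}. In particular, $n$ independent samples from a
profile $a$ have profile $a$ with probability at least $(n+1)^{-|S|}$.

A {\em colouring} is any map $\sigma:V(L)\to[k]$. We write $a_v=a_v(\sigma)$ for its
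profile on $F_v$. For a pair of colourings, $A_v=A_v(\sigma,\tau)$ is the profile of
$(\sigma(y),\tau(y))_{y\in F_v}$. The uniform distributions on $[k]$ and $[k]^2$ are
$\uu$ and $\UU$. A bar denotes the deviation from uniform, so $\bar a=a-\uu$ and
$\bar A=A-\UU$. The norm $\|\cdot\|$ is Euclidean.

\paragraph{Structure:}
Section~\ref{sec:main} reduces the theorems to four propositions, and
Section~\ref{sec:tools} collects some tools. The moments are bounded in
Sections~\ref{sec:first} and~\ref{sec:second}. Section~\ref{sec:switch} contains the
switching argument.

\section{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:upper}}\label{sec:main}

\begin{proposition}\label{prop:EX}
For $G=K_{d+1}$ and $k\ge2$, the number $X$ of proper colourings of $L$ satisfies
$\ex X\lesssim B^n$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $d>u_k$, then $B=\big(k(1-1/k)^{d/2}\big)^{d+1}<1$, so $\ex X\to0$. If $d=u_k$, then
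$k^2(k-1)^d=k^d$, which forces $k=d=2$ because $k-1$ and $k$ are coprime. The three
matchings of $L_n(K_3)$ compose to a uniform permutation of a fiber, and the lift is
bipartite only if all cycles of this permutation are even. This has probability $0$ for
odd $n$, and $\binom{n}{n/2}2^{-n}=o(1)$ for even $n$.
\end{proof}

Now let $k\ge3$ and $d<\ell_k$. For a constant $M>0$ to be chosen in
Section~\ref{sec:second}, define
\[
w(\sigma)=B^{-n}\exp\Big(-Mn\sum_{v\in V}\|\bar a_v(\sigma)\|^2\Big)
\qquad\text{and}\qquad
Y=Y(L)=\sum_{\sigma\text{ proper}}w(\sigma).
\]
The weight $w(\sigma)$ does not depend on the matchings, is invariant under permutations
of the colours, and changes by a bounded factor when one vertex is recoloured. We fix
\[
\delta=n^{-2/5},\qquad \eta=n^{-3/8},\qquad t=n^{-1/6}.
\]
Let $I_y(\sigma)$ be the indicator that all neighbours of $y$ have colour $1$. For the
centre of a star with $d$ leaves, under a uniform proper colouring, this event has
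probability $p=(1-1/k)(k-1)^{-d}$. Call a pair $(\sigma,\tau)$ {\em typical} if, for
every $v\in V$,
\[
\|\bar A_v\|\le\delta
\qquad\text{and}\qquad
T_v:=\frac1n\sum_{y\in F_v}\big(I_y(\sigma)-p\big)\big(I_y(\tau)-p\big)\le\eta.
\]
Let $R=R(L)$ be the sum of $w(\sigma)w(\tau)$ over all atypical pairs of proper
colourings.

\begin{proposition}\label{prop:EY}
For every constant $M>0$, we have $\ex Y\gtrsim1$.
\end{proposition}

\begin{proposition}\label{prop:EY2}
For a suitable constant $M>0$, we have $\ex Y^2\lesssim1$ and
$\ex R\le\exp(-\Omega(n^{1/5}))$.
\end{proposition}

\begin{proposition}\label{prop:var}
If $k\ge4$, then $\var(Y^t)\le O(n^{-1/8})\,\ex Y^{2t}+O(n)\,\ex R^t$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $k=3$, then $d\le3$, as $\ell_3=\frac{16}{3}\log2<4$. By Brooks' theorem, a graph with
maximum degree at most $3$ and no $K_4$ is $3$-colourable. The expected number of copies
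of $K_4$ in $L$ is $O(n^4\cdot n^{-6})$, which settles this case.

Let $k\ge4$. The Paley--Zygmund inequality and Propositions~\ref{prop:EY}
and~\ref{prop:EY2} give
\[
\pr(Y\ge\ex Y/2)\ge\frac{(\ex Y)^2}{4\,\ex Y^2}\gtrsim1,
\qquad\text{and hence}\qquad \ex Y^{2t}\gtrsim1.
\]
By Jensen's inequality, $\ex R^t\le(\ex R)^t\le\exp(-\Omega(n^{1/30}))$. So the second
term in Proposition~\ref{prop:var} is negligible, and by Cauchy--Schwarz
\[
\pr(Y>0)\ge\frac{(\ex Y^t)^2}{\ex Y^{2t}}
=1-\frac{\var(Y^t)}{\ex Y^{2t}}=1-O(n^{-1/8}).\qedhere
\]
\end{proof}

\section{Useful tools}\label{sec:tools}

\subsection{Optimization over probability distributions}

Let $k\ge3$ and $\kappa=\frac{k-1}{k-2}\log(k-1)$. The next two lemmas are a form of the
inequality of Achlioptas and Naor~\cite{AN05}, for which we include a short proof. The
reduction to two-valued vectors is standard (compare~\cite{AN05,GP20}), and the
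one-variable inequality that remains is due to Hoeffding~\cite{Hoe63}.

\begin{lemma}\label{lem:vector}
Every distribution $a$ on $[k]$ satisfies $H(a)\le\log k-\kappa\|\bar a\|^2$.
\end{lemma}

\begin{proof}
Let $a$ minimize $\log k-H(a)-\kappa\|\bar a\|^2$. Up to an additive constant, this is
$\sum_ig(a_i)$ with $g(x)=x\log x-\kappa x^2$. As $g'(0+)=-\infty$, all $a_i$ are
positive, and so all $g'(a_i)$ are equal. The function $g$ is strictly concave above
$1/(2\kappa)$, so by minimality at most one $a_i$ exceeds $1/(2\kappa)$. The others
coincide, since $g'$ is strictly increasing on $(0,1/(2\kappa)]$. We may therefore assume
that $a=(x,\frac{1-x}{k-1},\dots,\frac{1-x}{k-1})$.

Put $\lambda=\frac{k}{k-2}\log(k-1)$, so that $\kappa\|\bar a\|^2=\lambda(x-1/k)^2$, and
let
\[
\Phi(x)=x\log x+(1-x)\log(1-x)-\lambda(x-\tfrac12)^2.
\]
From $\lambda(1-2/k)=\log(k-1)$ we get
$\log k-H(a)-\kappa\|\bar a\|^2=\Phi(x)-\Phi(1/k)$ and $\Phi'(1/k)=0$. The expansion
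\[
x\log x+(1-x)\log(1-x)=-\log2+\sum_{j\ge1}\frac{(2x-1)^{2j}}{2j(2j-1)}
\]
shows that $\Phi$ is a convex function of $(2x-1)^2$. Since $1/k\ne1/2$, this convex
function is stationary at $(2/k-1)^2$. Hence $\Phi(x)\ge\Phi(1/k)$.
\end{proof}

\begin{lemma}\label{lem:matrix}
For $0<\gamma<k\kappa$ there is a constant $C_\gamma\ge0$ such that every distribution
$A$ on $[k]^2$, with first marginal $a$, satisfies
\[
H(A)\le2\log k-\gamma\|\bar A\|^2+C_\gamma\|\bar a\|^2.
\]
\end{lemma}

\begin{proof}
Write the $i$th row of $A$ as $a_im_i$, where $m_i$ is a distribution, and let
$\rho_i=\|\bar m_i\|^2\le1$. The chain rule and Lemma~\ref{lem:vector} give
$H(A)\le2\log k-\kappa\sum_ia_i\rho_i$. Moreover,
$\|\bar A\|^2=\sum_ia_i^2\rho_i+\|\bar a\|^2/k$. Thus
\[
H(A)-2\log k+\gamma\|\bar A\|^2
\le\sum_i\rho_i(\gamma a_i^2-\kappa a_i)+\frac\gamma k\|\bar a\|^2.
\]
The function $\gamma x^2-\kappa x$ is negative near $x=1/k$, so on $[0,1]$ it is at most
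$C(x-1/k)^2$ for some $C\ge0$. Take $C_\gamma=C+\gamma/k$.
\end{proof}

\subsection{Two facts about random matchings}

Orient the edges of $G$ in any way. In the {\em independent model}, with law $\pr^*$, for
each edge $e$ directed from $v$ to $v'$, every $y\in F_v$ picks an $e$-partner $\pi_e(y)$
uniformly from $F_{v'}$, all choices being independent.

Fix a colouring or a pair of colourings, and regard it as a labelling $\phi$ of the
vertices by $[k]$ or $[k]^2$. Two labels are {\em compatible} if they differ in every
coordinate. In either model, $\phi$ is {\em proper} if $\phi(y)$ and $\phi(\pi_e(y))$ are
always compatible. For $e=vv'$, let $z_e$ be the proportion of pairs in
$F_v\times F_{v'}$ with compatible labels.

\begin{lemma}\label{lem:indep}
Every event $\mathcal E$ determined by the labels $\phi(\pi_e(y))$ satisfies
$\pr(\mathcal E)\lesssim\pr^*(\mathcal E)$, uniformly in $\phi$ and $\mathcal E$. Also,
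$\pr^*(\phi\text{ is proper})\le\prod_ez_e^{\,n}$.
\end{lemma}

\begin{proof}
Under $\pr^*$, the labels $(\phi(\pi_e(y)))_{y\in F_v}$ are $n$ independent samples from
the profile of $\phi$ on $F_{v'}$. With probability $\gtrsim1$ they have exactly that
profile, for every $e$. Conditional on this, they are arranged uniformly at random,
independently for different $e$, just as in $L$. This proves the first claim. For the
second, the probability is a product with $n$ factors for each $e$, and these factors have
average $z_e$. Apply the inequality of arithmetic and geometric means.
\end{proof}

The second fact is the usual exposure martingale bound (compare~\cite{Wor99}). For an
edge $e$ with tail $v$, let $L^e$ be obtained from $L$ by exchanging the $e$-partners of
two given vertices of $F_v$.

\begin{lemma}\label{lem:poincare}
If $f$ is a real function of the lift that is invariant under relabelling the vertices
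within each fiber, then
\[
\var f(L)\le n\sum_{e\in E}\ex\big(f(L)-f(L^e)\big)^2.
\]
\end{lemma}

\begin{proof}
By invariance, the right side does not depend on which two vertices define $L^e$. Expose
the partners $\pi_e(y)$ one at a time, in a fixed order. At the step that exposes
$\pi_e(y)$, choose $y'$ uniformly among $y$ and the vertices of its fiber whose
$e$-partners are exposed later. Let $L'$ be $L$ with the $e$-partners of $y$ and $y'$
exchanged. The law of $L'$ given the history after this step equals the law of $L$ given
the history before it. So the increment of the Doob martingale of $f(L)$ is a conditional
expectation of $f(L)-f(L')$, and its second moment is at most $\ex(f(L)-f(L^e))^2$. The
increments are orthogonal, and there are $n$ of them for each $e$.
\end{proof}

\section{First moment ingredients}\label{sec:first}

\begin{proof}[Proof of Proposition~\ref{prop:EX}]
For a colouring with profiles $(a_v)$ and an edge $e=vv'$,
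\[
z_e=1-\frac1k-\inp{\bar a_v,\bar a_{v'}}
\le\Big(1-\frac1k\Big)\exp\Big(-\frac{k}{k-1}\inp{\bar a_v,\bar a_{v'}}\Big).
\]
As $G$ is complete,
\[
-2\sum_{vv'\in E}\inp{\bar a_v,\bar a_{v'}}
=\sum_v\|\bar a_v\|^2-\Big\|\sum_v\bar a_v\Big\|^2\le\sum_v\|\bar a_v\|^2.
\]
Since $k/(k-1)\le2$, it follows that
$\prod_ez_e\le(1-1/k)^{|E|}\exp(\sum_v\|\bar a_v\|^2)$. On the other hand, Pinsker's
inequality gives
\[
\log k-H(a_v)\ge\tfrac12\|\bar a_v\|_1^2\ge\|\bar a_v\|^2.
\]
The last step holds because the entries of $\bar a_v$ sum to zero, so none exceeds
$\frac12\|\bar a_v\|_1$ in absolute value. By~\eqref{eq:types} and Lemma~\ref{lem:indep},
each of the polynomially many choices of $(a_v)$ therefore contributes
$\lesssim\prod_ve^{nH(a_v)}\prod_ez_e^{\,n}\le B^n$ to $\ex X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:EY}]
Take a closed walk of length $n$ in $K_k$ that steps from $i$ to $j$ exactly
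$N_{ij}=\frac{n}{k(k-1)}+O(1)$ times, for all $i\ne j$. To get one, repeat an Euler tour
of the complete digraph and finish with a closed walk of bounded length; all lengths at
least $2$ are available since $k\ge3$. Put $n_i=\sum_jN_{ij}=\sum_jN_{ji}=n/k+O(1)$.

By~\eqref{eq:types}, there are $\gtrsim k^{|V|n}$ colourings that use each colour $i$
exactly $n_i$ times in every fiber. Each has weight $\gtrsim B^{-n}$. For such a
colouring, a random matching from one fiber to another has $N_{ij}$ edges from colour $i$
to colour $j$, for all $i\ne j$, with probability
\[
\frac{\prod_i(n_i!)^2}{n!\prod_{i\ne j}N_{ij}!}
=\frac{n!}{\prod_{i\ne j}N_{ij}!}\Big(\frac{n!}{\prod_in_i!}\Big)^{-2}
\gtrsim\frac{(k(k-1))^n}{k^{2n}}=\Big(1-\frac1k\Big)^n.
\]
Hence $\ex Y\gtrsim k^{|V|n}B^{-n}(1-1/k)^{|E|n}=1$.
\end{proof}

\section{Second moment ingredients}\label{sec:second}

\begin{proof}[Proof of Proposition~\ref{prop:EY2}]
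Let $\gamma_0=\frac{dk^2}{2(k-1)^2}$. The hypothesis $d<\ell_k$ says exactly that
$\gamma_0<k\kappa$. Fix $\gamma\in(\gamma_0,k\kappa)$ and set $M=\gamma_0+C_\gamma$.

Consider a pair $(\sigma,\tau)$ with profiles $A_v$, whose marginals are
$a_v=a_v(\sigma)$ and $b_v=a_v(\tau)$. Put
$s_v=\|\bar a_v\|^2+\|\bar b_v\|^2+\|\bar A_v\|^2$. For $e=vv'$, inclusion--exclusion
gives
\[
z_e=\Big(1-\frac1k\Big)^2-\inp{\bar a_v,\bar a_{v'}}-\inp{\bar b_v,\bar b_{v'}}
+\inp{\bar A_v,\bar A_{v'}}\le\Big(1-\frac1k\Big)^2+\frac{s_v+s_{v'}}2.
\]
As $1+x\le e^x$ and $G$ is $d$-regular, we obtain
$\prod_ez_e\le(1-1/k)^{2|E|}\exp(\gamma_0\sum_vs_v)$. At most $\prod_ve^{nH(A_v)}$ pairs
have the given profiles. Bound $H(A_v)$ by Lemma~\ref{lem:matrix}. By the choice of $M$,
the weights absorb all the terms $\|\bar a_v\|^2$ and $\|\bar b_v\|^2$, leaving
\begin{equation}\label{eq:second}
\sum_{(\sigma,\tau)\text{ with profiles }(A_v)}w(\sigma)w(\tau)\prod_ez_e^{\,n}
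\le\exp\Big(-(\gamma-\gamma_0)\,n\sum_v\|\bar A_v\|^2\Big).
\end{equation}
Summing over profiles and using Lemma~\ref{lem:indep} gives $\ex Y^2\lesssim1$. Likewise,
the pairs with $\|\bar A_v\|>\delta$ for some $v$ contribute at most
$\exp(-\Omega(n\delta^2))=\exp(-\Omega(n^{1/5}))$ to $\ex R$.

Now fix a pair whose profiles are all within $\delta$ of $\UU$, and fix $v\in V$. Orient
the edges at $v$ away from $v$, and work in the independent model, conditioned on the
pair being proper. The labels of the partners are still independent. For $e=vv'$ and
$y\in F_v$, the label of $\pi_e(y)$ has law $A_{v'}$ conditioned on being compatible with
the label of $y$. So $T_v$ is an average of $n$ independent variables with values in
$[-1,1]$. Its mean is a fixed rational function of the profiles, smooth near the point
where they all equal $\UU$. At that point, a uniform vertex of $F_v$ and its partners
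carry two independent uniform proper colourings of a star, so the function vanishes by
the definition of $p$. The mean of $T_v$ is therefore $O(\delta)=o(\eta)$.

By Hoeffding's inequality~\cite{Hoe63}, such an average exceeds its mean by $x$ with
probability at most $e^{-nx^2/2}$. Taking $x=\eta/2$ and applying Lemma~\ref{lem:indep},
\[
\pr(\sigma,\tau\text{ are proper and }T_v>\eta)\lesssim e^{-n\eta^2/8}\prod_ez_e^{\,n}.
\]
Multiply by $w(\sigma)w(\tau)$, and sum over $v$ and over the pairs
using~\eqref{eq:second}. The remaining contribution to $\ex R$ is thus at most
$\exp(-\Omega(n^{1/4}))$.
\end{proof}

\section{Switchings}\label{sec:switch}

In this section $k\ge4$. If $Y(L)>0$, let $\mu$ be the distribution on the proper
colourings of $L$ given by $\mu(\sigma)=w(\sigma)/Y(L)$. Call $L$ {\em good} if
$R<Y^2/n$. For a good lift, $Y>0$, and two independent samples from $\mu$ form an
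atypical pair with probability less than $1/n$.

Fix $v\in V$, list the edges at $v$ as $e_0,\dots,e_{d-1}$, and put $r=2d$. Let
$\yy=(y_i)_{i\in\mathbb Z_r}$ be a uniformly random sequence of distinct vertices of
$F_v$, independent of $L$. Given permutations $\theta=(\theta_0,\dots,\theta_{d-1})$ of
$\mathbb Z_r$, form the lift $L^\theta$ by letting the new $e_j$-partner of $y_i$ be the
old $e_j$-partner of $y_{\theta_j(i)}$, for all $i$ and $j$. For each $\yy$, this
switching is a bijection on lifts, and it is undone by $\theta^{-1}=(\theta_j^{-1})_j$.
In particular, $(L^\theta,\yy)$ has the same law as $(L,\yy)$.

Call $\theta$ {\em scattering} if $\theta_0(i),\dots,\theta_{d-1}(i)$ are distinct for
every $i$. In that case $\theta^{-1}$ is scattering too.

In the next two lemmas the lift is fixed and only $\yy$ is random. In their proofs we
draw the $y_i$ independently. They are then distinct with probability $1-o(1)$, so
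conditioning on this does not affect the bounds.

\subsection{Few colourings are lost}

\begin{lemma}\label{lem:survive}
There is a constant $c\in(0,1)$ such that, uniformly over good $L$ and scattering
$\theta$,
\[
\pr_\yy\big(Y(L^\theta)<c\,Y(L)\big)=O(\eta^3).
\]
\end{lemma}

\begin{proof}
Let $c_0=(p/2)^r$, and let $\mathcal C$ be any set of colourings with
$\mu(\mathcal C)\ge c_0$. Averaging $T_v\le1$ over two independent samples from
$\mu(\,\cdot\mid\mathcal C)$ gives
\[
\frac1n\sum_{y\in F_v}\big(\mu(I_y=1\mid\mathcal C)-p\big)^2
\le\eta+\frac1{c_0^2n}=O(\eta).
\]
So the proportion of $y\in F_v$ with $\mu(I_y=1\mid\mathcal C)<p/2$ is $O(\eta)$.

Start with $\mathcal C$ equal to the set of all proper colourings of $L$, and reveal the
$y_i$ in turn. If $\mu(I_{y_i}=1\mid\mathcal C)\ge p/2$, replace $\mathcal C$ by
$\mathcal C\cap\{I_{y_i}=1\}$. Otherwise leave $\mathcal C$ unchanged and call $i$
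{\em exceptional}. We have $\mu(\mathcal C)\ge c_0$ throughout. Hence each index is
exceptional with probability $O(\eta)$ given the past, and the probability of three or
more exceptional indices is $O(\eta^3)$.

Suppose that the $y_i$ are distinct and at most two indices are exceptional, and take
$\sigma$ in the final set $\mathcal C$. As $\theta$ is scattering, the $d$ partners of
$y_i$ in $L^\theta$ come from $d$ different indices, so all but at most two of them have
colour $1$. They therefore use at most $3<k$ colours. Recolour each $y_i$ with the least
colour missing from its new neighbourhood. Since $G$ has no loops, the $y_i$ are pairwise
non-adjacent, and the result is a proper colouring of $L^\theta$. This map on
$\mathcal C$ is at most $k^r$-to-one and changes weights by a bounded factor. As
$\mathcal C$ has weight at least $c_0Y(L)$, we conclude that $Y(L^\theta)\ge c\,Y(L)$ for
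a suitable constant $c$.
\end{proof}

\subsection{The typical change is small}

Let $q(L,\yy)=\mu\big(\sigma(y_i)=1\text{ for all }i\big)$. A colouring that gives colour
$1$ to every $y_i$ is proper for $L$ if and only if it is proper for $L^\theta$. So,
whenever both lifts are $k$-colourable,
\begin{equation}\label{eq:balance}
Y(L)\,q(L,\yy)=Y(L^\theta)\,q(L^\theta,\yy).
\end{equation}
Put $\varepsilon(L,\yy)=|q(L,\yy)-k^{-r}|$, and $\varepsilon(L,\yy)=0$ if $Y(L)=0$.

\begin{lemma}\label{lem:flat}
Uniformly over good $L$, we have $\ex_\yy\,\varepsilon(L,\yy)^2=O(\delta^2)$.
\end{lemma}

\begin{proof}
Let $\sigma,\tau$ be independent samples from $\mu$. Let $\alpha$ be the proportion of
$F_v$ that has colour $1$ under $\sigma$, and $\beta$ the proportion that has colour $1$
under both. Then $\ex_\yy q=\ex_\mu\alpha^r$ and $\ex_\yy q^2=\ex_\mu\beta^r$. By the
symmetry of the colours, each vertex has colour $1$ with probability $1/k$, so
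$\ex_\mu\alpha=k^{-1}$ and $\ex_\mu\beta=k^{-2}$.

Jensen's inequality gives $\ex_\yy q\ge k^{-r}$. In the Taylor expansion of $\beta^r$
about $k^{-2}$ the linear term has mean zero, and $|\beta-k^{-2}|\le\delta$ for typical
pairs. Hence
\[
\ex_\yy q^2\le k^{-2r}+r^2\,\ex_\mu(\beta-k^{-2})^2\le k^{-2r}+r^2(\delta^2+1/n).
\]
Together these give $\ex_\yy(q-k^{-r})^2\le r^2(\delta^2+1/n)=O(\delta^2)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:var}}

Let $h(L)=Y(L)^t$, and let $\theta$ be scattering. Write $Y,h,\varepsilon$ for the values
at $(L,\yy)$, and $Y',h',\varepsilon'$ for those at $(L^\theta,\yy)$. We claim that, for
some constant $C$,
\begin{equation}\label{eq:pointwise}
(h-h')^2\le h^2\big(\one_{\{Y'<cY\}}+Ct^2\varepsilon^2\big)
+h'^2\big(\one_{\{Y<cY'\}}+Ct^2\varepsilon'^2\big).
\end{equation}
This is clear if one of the indicators is $1$, or if $Y=Y'=0$. Otherwise
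$c\le Y'/Y\le1/c$, and
\[
|\log(Y'/Y)|=O(\varepsilon+\varepsilon').
\]
Indeed, this follows from~\eqref{eq:balance} if $\varepsilon,\varepsilon'\le k^{-r}/2$,
and from $|\log(Y'/Y)|\le\log(1/c)$ if not. Since
$|h-h'|\le\max(h,h')\,t\,|\log(Y'/Y)|$ and $\max(h,h')\le\min(h,h')/c$, the claim
follows.

Average the first term on the right of~\eqref{eq:pointwise} over $\yy$. If $L$ is good,
Lemmas~\ref{lem:survive} and~\ref{lem:flat} bound the result by
\[
O(\eta^3+t^2\delta^2)\,h^2=O(n^{-9/8}+n^{-17/15})\,h^2=O(n^{-9/8})\,h^2.
\]
If $L$ is not good, the term is $O(h^2)$, and $h^2\le(nR)^t=O(R^t)$. The second term is
the first one with $L^\theta$ in place of $L$ and $\theta^{-1}$ in place of $\theta$, so
its expectation obeys the same bound. Therefore
\begin{equation}\label{eq:dirichlet}
\ex\big(h(L)-h(L^\theta)\big)^2\le O(n^{-9/8})\,\ex Y^{2t}+O(1)\,\ex R^t.
\end{equation}

It remains to pass to a single exchange. Given $e\in E$, let $v$ be its tail, and number
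the edges at $v$ so that $e_0=e$. Define $\theta_j(i)=i+2j\pmod{2d}$, which is
scattering. Let $\tilde\theta$ agree with $\theta$, except that $\tilde\theta_0$ is the
transposition of $0$ and $1$ instead of the identity. Then $\tilde\theta$ is also
scattering, because for $i\in\{0,1\}$ the value $\tilde\theta_0(i)$ differs in parity
from every $i+2j$. The lift $L^\theta$ is uniform and independent of $\yy$, and
$L^{\tilde\theta}$ arises from it by exchanging the $e$-partners of $y_0$ and $y_1$. As
$h$ is invariant under relabelling within fibers,
\begin{align*}
\ex\big(h(L)-h(L^e)\big)^2&=\ex\big(h(L^\theta)-h(L^{\tilde\theta})\big)^2\\
&\le2\,\ex\big(h(L)-h(L^\theta)\big)^2+2\,\ex\big(h(L)-h(L^{\tilde\theta})\big)^2.
\end{align*}
Bound both terms by~\eqref{eq:dirichlet} and apply Lemma~\ref{lem:poincare} with $f=h$.
This gives $\var(Y^t)\le O(n^{-1/8})\,\ex Y^{2t}+O(n)\,\ex R^t$. \qed

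\end{document}
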